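\documentclass[10pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\chiDP}{\chi^{\mathrm{DP}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hw}{\hat{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}[1]{\underline{#1}}

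\title{DP-colorings of dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dvo\v{r}\'ak and Yepremyan (2023) proved that, for constant $p\in(0,1)$, the random graph $G(n,p)$ has DP-chromatic number $O(n/\sqrt{\log n})$ with high probability, and they conjectured that the correct order is $n/\log n$. We prove their conjecture in the following stronger form: with high probability,
\[
    \chiDP(G(n,p))\le (1+o(1))\frac{n}{\log_{1/(1-p)} n}.
\]
This is the number of colors that the greedy algorithm needs for an ordinary coloring, and it is within a factor $2+o(1)$ of the chromatic number.

We deduce the bound from a theorem about covers of given maximum degree. That theorem also yields $\chiDP(G(n,p))\le(2+\eps)\chi(G(n,p))$ whenever $(\log n)^{C}/n\le p\le 1-\eps$, where $C=C(\eps)$, as well as a bound for random subgraphs of arbitrary graphs.

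The proof builds on the martingale weight procedure that Dhawan, Nguyen, and Rathi used for fractional DP-colorings of locally sparse graphs. In place of local sparsity we use a compensation step, in which the weight that a chosen color destroys along edges is given back along non-edges.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}\label{subsec:background}

We work with finite simple graphs. The \emph{chromatic number} $\chi(G)$ is the least number of colors needed to color the vertices of $G$ so that adjacent vertices get different colors. The \emph{list chromatic number} $\chi_\ell(G)$ is the least $q$ for which this can be done whenever each vertex must take its color from its own list of $q$ colors. The \emph{DP-chromatic number} $\chiDP(G)$, defined in \S\ref{subsec:DP}, also lets the forbidden pairs of colors change from one edge to the next. Every graph satisfies $\chi(G)\le\chi_\ell(G)\le\chiDP(G)$.

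We study these parameters for the random graph $G(n,p)$, in which each pair among $n$ vertices is an edge independently with probability $p$. For constant $p$, Grimmett and McDiarmid~\cite{GM} showed that the greedy algorithm uses $(1+o(1))n/\log_b n$ colors, where $b\coloneqq 1/(1-p)$. Bollob\'as proved that half as many colors suffice, and Kahn extended this to list coloring.

\begin{theorem}[{Bollob\'as~\cite{Bol}; Kahn, see~\cite{Alon}}]\label{thm:BK}
Fix $p\in(0,1)$. With high probability, both $\chi(G(n,p))$ and $\chi_\ell(G(n,p))$ equal $\left(\frac12+o(1)\right)\frac{n}{\log_b n}$.
\end{theorem}

Both upper bounds are proved by repeatedly giving one color to a large independent set. This has no counterpart in DP-coloring, where colors at different vertices have no common name. Even the order of magnitude of $\chiDP(G(n,p))$ has been open.

Bonamy, Kelly, Nelson, and Postle~\cite{BKNP} showed that graphs of maximum degree $\Delta$ and clique number $\omega$ have DP-chromatic number $O(\Delta\sqrt{\log\omega/\log\Delta})$. For $G(n,p)$ this gives $O(n\sqrt{\log\log n/\log n})$. Motivated by the DP version of the linear Hadwiger conjecture, Dvo\v{r}\'ak and Yepremyan removed the double logarithm. To our knowledge, theirs is the best bound in the literature.

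\begin{theorem}[{Dvo\v{r}\'ak and Yepremyan~\cite{DY}}]\label{thm:DY}
Fix $p\in(0,1)$. With high probability, $\chiDP(G(n,p))=O(n/\sqrt{\log n})$.
\end{theorem}

They predicted that the lower bound supplied by Theorem~\ref{thm:BK} has the right order.

\begin{conjecture}[{Dvo\v{r}\'ak and Yepremyan~\cite{DY}}]\label{conj:DY}
Fix $p\in(0,1)$. With high probability, $\chiDP(G(n,p))=O(n/\log n)$.
\end{conjecture}

Two kinds of hypothesis are known to save a logarithmic factor over the greedy bound, and $G(n,p)$ satisfies neither. The first is local sparsity. If every neighborhood spans at most $\Delta^2/f$ edges, then $\chiDP(G)=O(\Delta/\log f)$; see~\cite{AKS} for ordinary coloring and~\cite{DKPS} for DP-coloring. Dhawan, Nguyen, and Rathi~\cite{DNR} recently proved a fractional analogue in which degeneracy replaces maximum degree. In $G(n,p)$, however, $f$ is a constant.

The second is the exclusion of a fixed clique. A recent preprint of OpenAI~\cite{OAI} shows that $K_r$-free graphs satisfy $\chiDP(G)=O_r(\Delta/\log\Delta)$, and for fractional coloring the implied constant can be taken linear in $r$~\cite{DDMNS}. Since $G(n,p)$ has cliques of order $\log n$, even a linear dependence on $r$ would give only $O(n)$.

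Our first result confirms Conjecture~\ref{conj:DY}, with the same leading constant as the greedy algorithm.

\begin{theorem}\label{thm:dense}
Fix $p\in(0,1)$. With high probability,
\[
    \left(\frac12-o(1)\right)\frac{n}{\log_b n}\le\chiDP(G(n,p))\le(1+o(1))\frac{n}{\log_b n}.
\]
\end{theorem}

The lower bound is part of Theorem~\ref{thm:BK}; the upper bound is new. The introduction continues with the definition of DP-coloring (\S\ref{subsec:DP}), our general theorem and its consequences (\S\ref{subsec:main}), notation (\S\ref{subsec:notation}), and a sketch of the argument (\S\ref{subsec:overview}).

\subsection{DP-coloring}\label{subsec:DP}

DP-coloring, or \emph{correspondence coloring}, is due to Dvo\v{r}\'ak and Postle~\cite{DP}. An instance is encoded by a graph whose vertices are the available colors and whose edges are the conflicts between them.

\begin{definition}\label{def:cover}
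A \emph{DP-cover} of a graph $G$ is a pair $\cH=(L,H)$ consisting of a graph $H$ and sets $L(v)\subseteq V(H)$, $v\in V(G)$, such that:
\begin{enumerate}[label=(DP\arabic*)]
    \item each vertex of $H$ lies in exactly one of the sets $L(v)$;
    \item each edge of $H$ joins $L(u)$ to $L(v)$ for some $uv\in E(G)$; and
    \item\label{dp:matching} for each $uv\in E(G)$, the edges between $L(u)$ and $L(v)$ form a matching.
\end{enumerate}
\end{definition}

The vertices of $H$ are called \emph{colors} and the sets $L(v)$ are called \emph{lists}. A \emph{proper $\cH$-coloring} chooses one color from each list so that no two chosen colors are adjacent in $H$. The \emph{DP-chromatic number} $\chiDP(G)$ is the least $q$ such that a proper $\cH$-coloring exists whenever all lists have size at least $q$. By~\ref{dp:matching}, a color has at most one neighbor in any list, so $\Delta(H)\le\Delta(G)$.

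Note that in Conjecture~\ref{conj:DY} the cover is chosen after the random graph is revealed. Thus $H$ need not resemble a random graph, and there are far too many covers for a union bound.

\subsection{Main results}\label{subsec:main}

For $p\in(0,1)$, let
\[
    \gamma(p)\coloneqq\frac1p\log\frac1{1-p}.
\]
This function is continuous and increasing, and it tends to $1$ as $p\to0$. Our main theorem bounds the required list size in terms of the maximum degree of the cover.

\begin{theorem}\label{thm:main}
Fix $p,\eps\in(0,1)$. With high probability, $G\sim G(n,p)$ has the following property. If $d\ge(\log n)^{80/\eps}$ and $\cH=(L,H)$ is a DP-cover of $G$ with $\Delta(H)\le d$ and
\[
    |L(v)|\ge(1+\eps)\gamma(p)\frac{d}{\log d}\qquad\text{for all }v\in V(G),
\]
then $G$ has a proper $\cH$-coloring.
\end{theorem}

A cover of a spanning subgraph of $G$ is also a cover of $G$, so Theorem~\ref{thm:main} applies to sparser graphs too. For a graph $\Gamma$, let $\Gamma_p$ be the random subgraph that keeps each edge independently with probability $p$. In the next statement, $p$ may depend on $n$.

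\begin{corollary}\label{cor:host}
Fix $\eps\in(0,1)$. Let $\Gamma$ be an $n$-vertex graph of maximum degree at most $\Delta$, and suppose that $p\le1-\eps$ and $\Delta p\ge(\log n)^{320/\eps}$. Then, with high probability,
\[
    \chiDP(\Gamma_p)\le(1+\eps)\gamma(p)\frac{\Delta p}{\log(\Delta p)}.
\]
\end{corollary}

\begin{proof}
There is a finite subset of $(0,1)$, depending only on $\eps$, that contains some $p'\ge p$ with $\gamma(p')\le(1+\eps/4)\gamma(p)$. Couple the random graphs so that $\Gamma_p\subseteq G(n,p')$. By the Chernoff bound, $\Delta(\Gamma_p)\le d\coloneqq(1+\eps/4)\Delta p$ with high probability. Now apply Theorem~\ref{thm:main} with $p'$ and $\eps/4$, and note that $(1+\eps/4)^3<1+\eps$.
\end{proof}

Taking $\Gamma=K_n$ gives the upper bound in Theorem~\ref{thm:dense}. More generally, if $np\to\infty$ and $p\le1-\eps$, the first moment bound on the independence number gives $\chi(G(n,p))\ge(\frac12-o(1))\gamma(p)np/\log(np)$ with high probability. So Corollary~\ref{cor:host} determines $\chiDP(G(n,p))$ up to a factor $2+O(\eps)$ throughout its range. The local sparsity bound gives the right order only when $p\le n^{-\Omega(1)}$.

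\subsection{Notation}\label{subsec:notation}

Logarithms without a subscript are natural, $x_+\coloneqq\max\{x,0\}$, and $\one$ denotes an indicator. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. In the proofs, $p$ and $\eps$ are fixed, and implied constants depend only on them. We write $\gamma\coloneqq\gamma(p)$ and $\kappa\coloneqq p/(1-p)$.

For a color $c$ of a cover $(L,H)$, we let $\ul c$ be the vertex whose list contains $c$, and $N(c)$ the neighborhood of $c$ in $H$. For a function $w$ and a set $S$, we put $w(S)\coloneqq\sum_{c\in S}w(c)$.

For finite sets $S$ and $T$, a \emph{sign matrix} is an $S\times T$ matrix of the form $(f(u)g(v))_{u,v}$ with $f\in\{\pm1\}^S$ and $g\in\{\pm1\}^T$. We denote the convex hull of the sign matrices by $\cC(S,T)$. It contains $(f(u)g(v))_{u,v}$ whenever $|f|,|g|\le1$.

\subsection{Proof overview}\label{subsec:overview}

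We start from the procedure of Dhawan, Nguyen, and Rathi~\cite{DNR}, which develops ideas of Dhawan~\cite{Dha}, Martinsson and Steiner~\cite{MS}, and Johansson (see~\cite[Ch.~13]{MR}). Each color has a weight, and colors are selected one at a time with probabilities proportional to their weights. A selected color sets the weights of its neighbors to $0$. Weights are raised when this does not happen, so that each weight is a martingale. A color whose weight passes a threshold is frozen and called \emph{bad}, and an entropy estimate shows that bad colors carry little weight. The entropy estimate requires the weighted degrees $w(N(z))$ to stay under control, which is where \cite{DNR} uses local sparsity.

\subsubsection*{Compensation}
To see the difficulty in $G(n,p)$, consider ordinary coloring. Giving a vertex the color red destroys a $p$-fraction of all the red weight in the graph, and so changes the weighted degree of every red color by a constant factor. These fluctuations accumulate, and the estimates of~\cite{DNR} break down. Here there is an easy repair: multiply the weight of red at each \emph{non-neighbor} of the vertex by $1+\kappa=1/(1-p)$. Then the weighted degrees hardly move.

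A general cover does not say which color at a non-neighbor should be called red. Our key step, Lemma~\ref{lem:comp}, constructs a substitute. It gives a matrix $R$ with entries in $[0,\kappa]$, supported above the non-edges of $G$, that acts on neighborhoods almost exactly as the adjacency matrix $A$ of $H$ does. When $c$ is selected, we multiply the weight of each color $z$ by $1-A(c,z)+R(c,z)$.

Edges of $H$ that lie in few $4$-cycles need no compensation. We distribute the other edges among the rectangles $N(x)\times N(y)$ with $xy\in E(H)$. Each side of a rectangle meets each list at most once, so a rectangle can be viewed inside $G$, where a union bound is affordable (\S\ref{sec:balanced}). We then move its edges onto non-edges by the minimax theorem (\S\ref{sec:comp}). This use of duality follows the proofs of the dense model theorem by Gowers~\cite{Gow} and by Reingold, Trevisan, Tulsiani, and Vadhan~\cite{RTTV}.

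\subsubsection*{The coloring procedure}
As in~\cite{DNR}, we follow a potential, an energy, and an entropy at each vertex (\S\ref{sec:main}). Our energy measures the fluctuations of the weighted degrees. We use a R\'enyi entropy, which lets us show that the bad weight is $o(1)$ without losing a constant factor. When all weighted degrees have become small, the local lemma colors the remaining vertices.

Besides Hoeffding's inequality and the minimax theorem, we use three standard results. The first is the dual form of Grothendieck's inequality, whose constant is less than $2$.

\begin{theorem}[{Grothendieck; see~\cite{Pis}}]\label{thm:groth}
If $(f_u)_{u\in S}$ and $(g_v)_{v\in T}$ are vectors of norm at most $1$ in a real Hilbert space, then the matrix $\left(\frac12\langle f_u,g_v\rangle\right)_{u,v}$ lies in $\cC(S,T)$.
\end{theorem}

\begin{theorem}[{Freedman~\cite{Fre}}]\label{thm:freedman}
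Let $Z_0=0,Z_1,\dots,Z_m$ be a martingale. Suppose that its increments are at most $\beta$ in absolute value and that their conditional variances always sum to at most $\sigma^2$. Then, for $x>0$,
\[
    \pr\Big[\max_i|Z_i|\ge x\Big]\le2\exp\left(-\frac{x^2}{2\sigma^2+2\beta x}\right).
\]
\end{theorem}

\begin{theorem}[{Local lemma; see~\cite[Ch.~19]{MR}}]\label{thm:LLL}
Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that, for each event, the events sharing a variable with it (itself included) have total probability at most $1/4$. Then with positive probability none of the events occurs.
\end{theorem}

\section{A pseudorandom property of $G(n,p)$}\label{sec:balanced}

We use the randomness of $G$ only through the following property. It says that certain nonlinear functions of matrices in $\cC(S,T)$ do not favor edges over non-edges.

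\begin{definition}\label{def:balanced}
An $n$-vertex graph $G$ is \emph{$p$-balanced} if, for all integers $s\ge\log^2n$ and $k\ge1$, all $S,T\subseteq V(G)$ of size at most $s$, and all $X,Y\in\cC(S,T)$,
\begin{equation}\label{eq:balanced}
    \sum_{\substack{u\in S,\ v\in T\\ u\ne v}}\big(\one[uv\in E(G)]-p\big)\,\frac{Y(u,v)_+}{\max\{1,\,kX(u,v)\}}\le10ks^{7/4}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:balanced}
With high probability, $G(n,p)$ is $p$-balanced.
\end{lemma}

\begin{proof}
Fix $s\ge\log^2n$ and let $j\coloneqq\lceil\sqrt s\rceil$. The left side of~\eqref{eq:balanced} is at most $s^2$, so we may assume $k\le s$. Call a matrix \emph{simple} if it is an average of $j$ sign matrices.

A matrix $X\in\cC(S,T)$ is the expectation of a random sign matrix. The average $X'$ of $j$ independent samples satisfies $\E|X(u,v)-X'(u,v)|\le j^{-1/2}$ for all $u,v$. Hence some simple $X'$ has $\sum_{u,v}|X(u,v)-X'(u,v)|\le s^{7/4}$, and the same holds for $Y$. On $[-1,1]^2$, the function $(x,y)\mapsto y_+/\max\{1,kx\}$ takes values in $[0,1]$ and is $k$-Lipschitz in each variable. Passing to these simple matrices therefore changes the left side of~\eqref{eq:balanced} by at most $2ks^{7/4}$. It is enough to bound the left side by $8s^{7/4}$ for simple $X$ and $Y$.

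For large $n$, the number of choices of $k$, $S$, $T$ and simple $X$, $Y$ is at most
\[
    s\,(n+1)^{2s}\,2^{4js}\le\exp(6s^{3/2}).
\]
For each choice, group the terms of~\eqref{eq:balanced} by the unordered pair $\{u,v\}$. This gives a sum of at most $s^2$ independent variables of mean zero, each confined to an interval of length $2$. By Hoeffding's inequality, the sum exceeds $8s^{7/4}$ with probability at most $\exp(-32s^{3/2})$. The total failure probability is at most $\sum_{s\ge\log^2n}\exp(-26s^{3/2})=o(1)$.
\end{proof}

\section{The compensation lemma}\label{sec:comp}

From now on, $G$ is a $p$-balanced graph on $n$ vertices, $d\ge(\log n)^{80/\eps}$, and $n$ is sufficiently large in terms of $p$ and $\eps$. In particular, $d$ is large. Set
\begin{equation}\label{eq:param1}
    \xi\coloneqq\frac{\eps}{10},\qquad \ell\coloneqq\lceil\log d\rceil,\qquad \hw\coloneqq d^{-\xi}.
\end{equation}
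Then $\hw^{-1/4}\ge\log^2n$, and every fixed positive power of $\hw$ is smaller than every fixed power of $1/\ell$.

\begin{lemma}[Compensation]\label{lem:comp}
Let $(L,H)$ be a DP-cover of $G$, possibly with empty lists, and let $A$ be the adjacency matrix of $H$. Let $w\colon V(H)\to(0,\hw]$ satisfy $w(N(c))\le\ell$ for every color $c$. Then there is a $V(H)\times V(H)$ matrix $R$ such that, with $F\coloneqq R-A$, the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)}]
    \item\label{R1} We have $0\le R\le\kappa$, and $R(c,z)=0$ unless $\ul c$ and $\ul z$ are distinct and nonadjacent in $G$.
    \item\label{R2} For every color $z$, we have $\sum_c w(c)R(c,z)\le w(N(z))$.
    \item\label{R3} For every color $c$ and every $u\in V(G)$,
    \[
        \sum_z w(z)|F(c,z)|=O(\ell^{15})\qquad\text{and}\qquad\sum_{z\in L(u)}w(z)|F(c,z)|=O(\ell^{15}\hw).
    \]
    \item\label{R4} For every color $z$,
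    \[
        \sum_c w(c)\Bigg(\sum_{y\in N(z)}w(y)F(c,y)\Bigg)^2\le\ell^{-3}.
    \]
\end{enumerate}
\end{lemma}

\begin{proof}
We give the real functions on $V(H)$ the inner product $\langle f,g\rangle\coloneqq\sum_cw(c)f(c)g(c)$, with norm $\|\cdot\|$. A matrix $Z$ acts by $(Zg)(c)\coloneqq\sum_zw(z)Z(c,z)g(z)$, and $\|Z\|$ is the corresponding operator norm. In this notation, \ref{R4} reads $\|F\one_{N(z)}\|^2\le\ell^{-3}$.

Below, $\sum_{(x,y)}$ ranges over the ordered pairs with $xy\in E(H)$. Define
\[
    W(c,z)\coloneqq\sum_{(x,y)}w(x)w(y)\,\one[c\in N(x),\,z\in N(y)]
    \qquad\text{and}\qquad
    h(c,z)\coloneqq\frac1{\max\{1,\,\ell^{12}W(c,z)\}}.
\]
Thus $W(c,z)$ is a weighted count of the walks of length three from $c$ to $z$. Let $A^{xy}$ be the matrix that equals $h(c,z)A(c,z)$ on $N(x)\times N(y)$ and vanishes elsewhere. We split $A=A_0+A_1$, where
\begin{equation}\label{eq:A1}
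    A_1(c,z)\coloneqq\ell^{12}\sum_{(x,y)}w(x)w(y)A^{xy}(c,z)=A(c,z)\min\{1,\,\ell^{12}W(c,z)\}.
\end{equation}
We first check that $A_0$ needs no compensation.

\begin{claim}\label{claim:A0}
Every color $z$ satisfies $\|A_0\one_{N(z)}\|\le\ell^{-2}$.
\end{claim}

\begin{proof}[Proof of the claim]
We have $0\le A_0\le A$, and $A_0(c,y)=0$ unless $W(c,y)<\ell^{-12}$. Put $C(y,y')\coloneqq\sum_cw(c)A_0(c,y)A_0(c,y')$. For every color $y$,
\begin{align*}
    \sum_{y'}w(y')C(y,y')^2
    &=\sum_cw(c)A_0(c,y)\sum_{y',c'}w(y')w(c')A_0(c,y')A_0(c',y')A_0(c',y)\\
    &\le\sum_cw(c)A_0(c,y)W(c,y)\le\ell^{-11}.
\end{align*}
By the Cauchy--Schwarz inequality in $y'$,
\[
    \|A_0\one_{N(z)}\|^2=\sum_{y\in N(z)}w(y)\sum_{y'\in N(z)}w(y')C(y,y')\le\ell\cdot\ell^{1/2}\cdot\ell^{-11/2}=\ell^{-4}.\qedhere
\]
\end{proof}

Next we treat a single rectangle. Call a pair of colors $(c,z)$ \emph{free} if $\ul c$ and $\ul z$ are distinct and nonadjacent in $G$.

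\begin{claim}\label{claim:box}
For every ordered pair $(x,y)$ with $xy\in E(H)$, there is a matrix $R^{xy}$ supported on the free pairs in $N(x)\times N(y)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
    \item\label{box1} $0\le R^{xy}(c,z)\le\kappa h(c,z)$ for all $c$ and $z$;
    \item\label{box2} $\sum_cw(c)R^{xy}(c,z)\le\sum_cw(c)A^{xy}(c,z)$ for all $z$; and
    \item\label{box3} $\|R^{xy}-A^{xy}\|=O(\ell^5\hw^{1/16})$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
We have $W(c,z)=\langle\one_{N(c)},g_z\rangle$, where $g_z(c')\coloneqq w(N(c')\cap N(z))$. Here $\|\one_{N(c)}\|^2\le\ell$. Also $\|g_z\|^2\le\ell^3$, because $0\le g_z\le\ell$ and $\sum_{c'}w(c')g_z(c')\le\ell^2$. By Theorem~\ref{thm:groth}, the restriction $X$ of $W/(2\ell^2)$ to $N(x)\times N(y)$ lies in $\cC\coloneqq\cC(N(x),N(y))$. On this rectangle,
\[
    h=\frac{1}{\max\{1,kX\}},\qquad\text{where }k\coloneqq2\ell^{14}.
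\]

In the rest of this proof, $c,c'$ range over $N(x)$ and $z,z'$ range over $N(y)$. Let $\mathcal R$ be the polytope of matrices that are supported on the free pairs of the rectangle and satisfy~\ref{box1}. For $R'\in\mathcal R$ and $Y\in\cC$, put
\[
    \Psi(R',Y)\coloneqq\sum_{c,z}w(c)w(z)Y(c,z)\big(A^{xy}(c,z)-R'(c,z)\big).
\]
Given $Y$, let $R'$ equal $\kappa h$ on the free pairs where $Y>0$, and $0$ elsewhere. Recall that $A(c,z)\le\one[\ul c\,\ul z\in E(G)]$, and note that $\alpha-\kappa(1-\alpha)=(\alpha-p)/(1-p)$ for every $\alpha$. Therefore
\begin{equation}\label{eq:Psi}
    \Psi(R',Y)\le\frac1{1-p}\sum_{\substack{c,z\\ \ul c\ne\ul z}}w(c)w(z)\big(\one[\ul c\,\ul z\in E(G)]-p\big)\frac{Y(c,z)_+}{\max\{1,kX(c,z)\}}.
\end{equation}

By~\ref{dp:matching}, the map $c\mapsto\ul c$ identifies each of $N(x)$ and $N(y)$ with a subset of $V(G)$. Let $s\coloneqq\lceil\ell/\hw\rceil\ge\log^2n$. On $N(x)$, the vector $w/\hw$ has entries in $[0,1]$ and sum at most the integer $s$. It is therefore a convex combination of indicators of sets of size at most $s$, and the same is true on $N(y)$. Averaging~\eqref{eq:balanced} over these sets, we see that the right side of~\eqref{eq:Psi} is at most
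\[
    \zeta\coloneqq\frac{10k\hw^2s^{7/4}}{1-p}=O(\ell^{16}\hw^{1/4}).
\]
The function $\Psi$ is affine in each argument. So the minimax theorem gives a single $R'\in\mathcal R$ such that $\Psi(R',Y)\le\zeta$ for all $Y\in\cC$.

Taking $Y(c,z)$ to be a suitable sign depending only on $z$, we get
\[
    \sum_zw(z)\Big|\sum_cw(c)\big(A^{xy}(c,z)-R'(c,z)\big)\Big|\le\zeta.
\]
For each column $z$ in which $R'$ violates~\ref{box2}, scale that column down until equality holds. The resulting matrix $R^{xy}$ satisfies~\ref{box1} and~\ref{box2}, and $\sum_{c,z}w(c)w(z)|R^{xy}(c,z)-R'(c,z)|\le\zeta$. Hence $Z\coloneqq R^{xy}-A^{xy}$ satisfies
\begin{equation}\label{eq:cut}
    \Big|\sum_{c,z}w(c)w(z)f(c)Z(c,z)g(z)\Big|\le2\zeta\qquad\text{whenever }|f|,|g|\le1.
\end{equation}

Finally, $\|Z\|^4$ is at most the sum of the fourth powers of the singular values of $Z$, which equals
\[
    \sum_{c',z'}w(c')w(z')Z(c',z')\sum_{c,z}w(c)w(z)Z(c,z')Z(c,z)Z(c',z).
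\]
All entries of $Z$ are at most $1+\kappa$ in absolute value, so each inner sum is $O(\zeta)$ by~\eqref{eq:cut}. Thus $\|Z\|^4=O(\ell^2\zeta)=O(\ell^{18}\hw^{1/4})$, which gives~\ref{box3}.
\end{proof}

We now define
\[
    R\coloneqq\ell^{12}\sum_{(x,y)}w(x)w(y)R^{xy}.
\]
By Claim~\ref{claim:box}\ref{box1}, we have $0\le R\le\kappa\min\{1,\ell^{12}W\}$, and $R$ is supported on free pairs. This proves~\ref{R1}. Property~\ref{R2} follows from Claim~\ref{claim:box}\ref{box2}, equation~\eqref{eq:A1}, and $A_1\le A$.

For~\ref{R3}, note that $|F|\le A+\kappa\ell^{12}W$. We have $\sum_zw(z)A(c,z)\le\ell$ and $\sum_zw(z)W(c,z)\le\ell^3$. If $z$ is restricted to $L(u)$, these bounds improve to $\hw$ and $\ell^2\hw$, because every color has at most one neighbor in $L(u)$.

It remains to prove~\ref{R4}. Every function $f$ satisfies
\[
    \sum_{(x,y)}w(x)w(y)\|f\one_{N(x)}\|^2=\sum_cw(c)f(c)^2\sum_{x\in N(c)}w(x)\,w(N(x))\le\ell^2\|f\|^2.
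\]
By Claim~\ref{claim:box}\ref{box3} and the Cauchy--Schwarz inequality, for all $f$ and $g$,
\[
    |\langle f,(R-A_1)g\rangle|\le O(\ell^{17}\hw^{1/16})\sum_{(x,y)}w(x)w(y)\|f\one_{N(x)}\|\,\|g\one_{N(y)}\|\le O(\ell^{19}\hw^{1/16})\|f\|\,\|g\|.
\]
Since $F=(R-A_1)-A_0$, Claim~\ref{claim:A0} now gives $\|F\one_{N(z)}\|\le O(\ell^{20}\hw^{1/16})+\ell^{-2}\le\ell^{-3/2}$.
\end{proof}

\section{The coloring procedure: proof of Theorem~\ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:balanced}, it is enough to prove the following statement, in which $G$ is no longer random.

\begin{theorem*}[Deterministic form of Theorem~\ref{thm:main}]
Fix $p,\eps\in(0,1)$, let $n$ be sufficiently large, and let $G$ be a $p$-balanced graph on $n$ vertices. Let $d\ge(\log n)^{80/\eps}$, and let $\cH=(L,H)$ be a DP-cover of $G$ with $\Delta(H)\le d$ whose lists have size at least $(1+\eps)\gamma d/\log d$. Then $G$ has a proper $\cH$-coloring.
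\end{theorem*}

After discarding colors, every list has size $q\coloneqq\lceil(1+\eps)\gamma d/\log d\rceil$. In addition to~\eqref{eq:param1}, set
\[
    \delta\coloneqq\frac1{nq},\qquad m\coloneqq\left\lceil\frac{4\log\ell}{\delta}\right\rceil,\qquad r\coloneqq1-(1-\xi)\delta,\qquad D_i\coloneqq\frac dq\,r^i.
\]
Then $\delta\le1/q\le\hw$, $q\le d$, $m\delta\le5\log\ell$, $D_0+1\le\ell$, and $D_m\le\ell^{-2}$. We also fix a constant $a\in(0,\xi/3]$ such that
\begin{equation}\label{eq:a}
    \frac{(1-p)^{-a}-1}{p}\le(1+\xi)a\gamma.
\end{equation}
This is possible because the left side divided by $a$ tends to $\gamma$ as $a\to0$.

The algorithm maintains a partial coloring, a set $U_i$ of \emph{live} colors, and two numbers for each color $z$: a \emph{weight} $w_i(z)$ and an \emph{error} $t_i(z)$. We write $N_i(z)\coloneqq N(z)\cap U_i$ and $d_i(z)\coloneqq w_i(N_i(z))$. The error records the random fluctuations of the weighted degree $d_i(z)$. We use $\pr_i$ and $\E_i$ for probability and expectation given everything that happens before iteration $i$.

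\medskip\hrule
\begin{algo}[Coloring with compensation]\label{alg}\leavevmode

\noindent\textbf{Input:} The cover $\cH=(L,H)$.

\noindent\textbf{Output:} A partial coloring of $G$, a set $U_m$ of live colors, and their weights.
\begin{itemize}[leftmargin=1.5em]
    \item \textbf{Initialize:} No vertex is colored, $U_0=V(H)$, and $w_0(z)=1/q$ and $t_0(z)=0$ for all $z$.
    \item \textbf{Iterate:} For $i=0,\dots,m-1$:
    \begin{enumerate}[label=(\arabic*)]
        \item\label{step:test} Check that
        \begin{equation}\label{eq:test}
            1-\xi\le w_i(U_i\cap L(u))\le2\qquad\text{for every uncolored vertex }u.
        \end{equation}
        If this fails, \emph{halt}: all data keep their current values until time $m$.
        \item\label{step:comp} Apply Lemma~\ref{lem:comp} to the cover induced on $U_i$ with the weights $w_i$. Let $R$ and $F$ be the resulting $U_i\times U_i$ matrices.
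        \item\label{step:sample} Sample $\bc\in U_i\cup\{*\}$ so that $\pr_i[\bc=c]=\delta w_i(c)$ for each $c\in U_i$. If $\bc\ne*$, give the vertex $\ul\bc$ the color $\bc$.
        \item\label{step:weights} For each $z\in U_i$, put
        \[
            F(*,z)\coloneqq\frac{\delta}{\pr_i[\bc=*]}\Big(d_i(z)-\sum_{c\in U_i}w_i(c)R(c,z)\Big),
        \]
        and set $w_{i+1}(z)\coloneqq w_i(z)\big(1+F(\bc,z)\big)$.
        \item\label{step:error} For each $z\in U_i$, put
        \[
            J(z)\coloneqq\sum_{y\in N_i(z)}w_i(y)F(\bc,y),\qquad K(z)\coloneqq\sum_{y\in N_i(z)}w_i(y)\one[\bc\in L(\ul y)],
        \]
        and set $t_{i+1}(z)\coloneqq t_i(z)+\tau(z)$, where $\tau(z)\coloneqq J(z)-K(z)+\E_i[K(z)]$.
        \item\label{step:bad} Declare $z\in U_i$ \emph{bad} if $w_{i+1}(z)>\hw$ or $|t_{i+1}(z)|>1/100$. Obtain $U_{i+1}$ from $U_i$ by removing the bad colors, the colors of weight $0$, and, if $\bc\ne*$, the colors in $L(\ul\bc)$. Colors outside $U_i$ keep their weights and errors.
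    \end{enumerate}
\end{itemize}
\end{algo}
\hrule\medskip

If $\bc\ne*$ and $z\in N_i(\bc)$, then $F(\bc,z)=-1$ by~\ref{R1}, so $z$ stops being live. Hence the partial coloring is proper, and no live color is adjacent to a color in use. By~\eqref{eq:test}, we have $\pr_i[\bc\ne*]\le2n\delta\le1/2$, so step~\ref{step:sample} makes sense. The first of our three lemmas shows that step~\ref{step:comp} does too.

\begin{lemma}\label{lem:degree}
Suppose the algorithm has not halted before iteration $i$, where $0\le i\le m$. Then every $z\in U_i$ satisfies $0<w_i(z)\le\hw$ and $d_i(z)\le D_i+1/50\le\ell$.
\end{lemma}

To bound the weight of the bad colors, we define for each vertex $u$
\[
    P_i(u)\coloneqq\sum_{z\in L(u)}w_i(z),\qquad Q_i(u)\coloneqq\sum_{z\in L(u)}w_i(z)t_i(z)^2,\qquad M_i(u)\coloneqq\sum_{z\in L(u)}w_i(z)^{1+a}.
\]
These are the \emph{potential}, the \emph{energy}, and the \emph{moment} at $u$. When $P_i(u)=1$, the quantity $-a^{-1}\log M_i(u)$ is the R\'enyi entropy of order $1+a$ of the weights on $L(u)$.

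\begin{lemma}\label{lem:drift}
Let $\lambda_i\coloneqq(1+\xi)a\gamma\delta(D_i+1)$. For every vertex $u$ and $0\le i<m$,
\[
    \E_i[P_{i+1}(u)]=P_i(u),\qquad\E_i[Q_{i+1}(u)]\le Q_i(u)+O(\delta/\ell),\qquad\E_i[M_{i+1}(u)]\le(1+\lambda_i)M_i(u).
\]
\end{lemma}

\begin{lemma}\label{lem:conc}
With positive probability, the following hold for every vertex $u$ and all $0\le i\le m$:
\[
    |P_i(u)-1|\le\xi/3,\qquad10^4\,Q_i(u)\le\xi/3,\qquad\hw^{-a}M_i(u)\le\xi/3.
\]
\end{lemma}

The three lemmas are proved in \S\ref{subsec:degree}--\S\ref{subsec:conc}. Let us first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an outcome as in Lemma~\ref{lem:conc}. A bad color keeps the weight and error it had when it became bad. So at time $i$, the bad colors in $L(u)$ have total weight at most
\[
    \hw^{-a}M_i(u)+10^4\,Q_i(u)\le2\xi/3.
\]
If $u$ is uncolored, every other color of positive weight in $L(u)$ is live. Thus~\eqref{eq:test} holds for all $0\le i\le m$, and the algorithm never halts. By Lemma~\ref{lem:degree}, $d_m(z)\le1/20$ for all $z\in U_m$.

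Now let each uncolored vertex $u$ independently choose a color from $U_m\cap L(u)$, with probability proportional to $w_m$. By~\eqref{eq:test}, a color $z$ is chosen with probability at most $2w_m(z)$. For each edge of $H[U_m]$, consider the event that both of its ends are chosen. The events involving a given vertex $u$ have total probability at most
\[
    \sum_{z\in U_m\cap L(u)}\pr[z\text{ is chosen}]\cdot2d_m(z)\le\frac1{10}.
\]
Each event involves two vertices, so by Theorem~\ref{thm:LLL} some choice avoids all of them. No live color is adjacent to a color used by the algorithm, so we obtain a proper $\cH$-coloring of $G$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:degree}}\label{subsec:degree}

By the initialization and step~\ref{step:bad}, every $z\in U_i$ has $0<w_i(z)\le\hw$ and $|t_i(z)|\le1/100$. So it is enough to show that
\begin{equation}\label{eq:induction}
    d_i(z)-t_i(z)\le D_i+\frac1{100}\qquad\text{for all }z\in U_i.
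\end{equation}
This holds for $i=0$, since $\Delta(H)\le d$. Suppose that it holds for some $i$ and that iteration $i$ is carried out. For $z\in U_i$, we have $\E_i[K(z)]=\delta\sum_{y\in N_i(z)}w_i(y)\,w_i(U_i\cap L(\ul y))$. Each vertex $\ul y$ here is uncolored, so~\eqref{eq:test} gives
\begin{equation}\label{eq:EK}
    (1-\xi)\delta d_i(z)\le\E_i[K(z)]\le2\delta\ell.
\end{equation}

Step~\ref{step:weights} changes the total weight of $N_i(z)$ by $J(z)$. If $\bc\ne*$, the colors in $L(\ul\bc)$ keep their weights by~\ref{R1} and then stop being live, which removes weight $K(z)$ from $N_i(z)$. Other removals only decrease the weighted degree. Hence
\[
    d_{i+1}(z)\le d_i(z)+J(z)-K(z)=d_i(z)-\E_i[K(z)]+\tau(z)\le rd_i(z)+\tau(z).
\]
It follows that
\[
    d_{i+1}(z)-t_{i+1}(z)\le r\big(d_i(z)-t_i(z)\big)-(1-r)t_i(z)\le r\Big(D_i+\frac1{100}\Big)+\frac{1-r}{100}=D_{i+1}+\frac1{100}.
\]
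This proves~\eqref{eq:induction} for $i+1$.\qed

\subsection{Proof of Lemma~\ref{lem:drift}}\label{subsec:drift}

Nothing changes once the algorithm halts, so assume that iteration $i$ is carried out. Only live colors are updated. Moreover, $w_i(U_i\cap L(u))\le2$ for every vertex $u$, because a colored vertex has no live colors.

Fix $z\in U_i$, and abbreviate $F\coloneqq F(\bc,z)$, $\tau\coloneqq\tau(z)$, and $t\coloneqq t_i(z)$. By~\ref{R2} and Lemma~\ref{lem:degree},
\begin{equation}\label{eq:idle}
    0\le F(*,z)\le2\delta\ell.
\end{equation}

\begin{claim}\label{claim:moments}
The following estimates hold:
\begin{enumerate}[label=\textup{(\alph*)}]
    \item\label{mom:F} $\E_i[F]=0$, $\ -1\le F\le\kappa$, $\ \E_i|F|\le2\delta\ell$, and $\E_i[F^2]=O(\delta\ell)$;
    \item\label{mom:tau} $\E_i[\tau]=0$, $\ |\tau|=O(\ell)$, $\ \E_i|\tau|=O(\delta\ell^2)$, and $\E_i[\tau^2]=O(\delta\ell^{-3})$.
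\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
The definition of $F(*,z)$ gives $\E_i[F]=0$, and the range of $F$ follows from~\ref{R1} and~\eqref{eq:idle}. The variable $F$ equals $-1$ with probability $\delta d_i(z)$ and is nonnegative otherwise. So $\E_i|F|=2\delta d_i(z)$, and~\ref{mom:F} follows.

Applying~\ref{mom:F} to the colors in $N_i(z)$, we get $\E_i[J(z)]=0$, $|J(z)|=O(\ell)$, and $\E_i|J(z)|\le2\delta\ell^2$. Also $0\le K(z)\le\hw$ by~\ref{dp:matching}. Together with~\eqref{eq:EK}, this proves the first three statements of~\ref{mom:tau}. For the last one, \ref{R4} and~\eqref{eq:idle} give
\[
    \E_i[J(z)^2]\le\delta\ell^{-3}+(2\delta\ell^2)^2=O(\delta\ell^{-3}),
\]
while $\E_i[K(z)^2]\le2\delta\ell\hw=O(\delta\ell^{-3})$.
\end{proof}

Since $\E_i[F]=0$, each weight is a martingale. This proves the statement about the potential. For the energy, Claim~\ref{claim:moments}, the bound $|t|\le1/100$, and the Cauchy--Schwarz inequality give
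\[
    \E_i\big[(1+F)(t+\tau)^2\big]-t^2=2t\,\E_i[F\tau]+\E_i[(1+F)\tau^2]=O\Big(\sqrt{\delta\ell\cdot\delta\ell^{-3}}+\delta\ell^{-3}\Big)=O(\delta/\ell).
\]
We multiply by $w_i(z)$ and sum over $z\in U_i\cap L(u)$ to get the required bound.

For the moment, let $\varphi(x)\coloneqq(1+x)^{1+a}-1-(1+a)x$ for $x\ge-1$. This function is convex, with $\varphi(0)=0$ and $\varphi(-1)=a$. In particular, $\varphi(x)\le x\varphi(\kappa)/\kappa$ for $0\le x\le\kappa$. Taylor's theorem also gives $\varphi(x)\le ax^2$ for $x\ge0$. We consider separately the outcomes $\bc\in N_i(z)$, $\bc\in U_i\setminus N_i(z)$, and $\bc=*$. By~\ref{R1}, \ref{R2}, and~\eqref{eq:idle},
\[
    \E_i[(1+F)^{1+a}]-1=\E_i[\varphi(F)]\le\delta d_i(z)\Big(a+\frac{\varphi(\kappa)}{\kappa}\Big)+4a\delta^2\ell^2.
\]
By~\eqref{eq:a},
\[
    a+\frac{\varphi(\kappa)}{\kappa}=\frac{1+\kappa}{\kappa}\big((1+\kappa)^a-1\big)=\frac{(1-p)^{-a}-1}{p}\le(1+\xi)a\gamma.
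\]
As $d_i(z)\le D_i+1/50$ and $\delta\ell^2=o(1)$, we conclude that $\E_i[(1+F)^{1+a}]\le1+\lambda_i$. Multiplying by $w_i(z)^{1+a}$ and summing finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:conc}}\label{subsec:conc}

Fix a vertex $u$. We first show that one iteration has little effect on $L(u)$. For an iteration $i$ that is carried out, let
\[
    Y_i\coloneqq\sum_{z\in U_i\cap L(u)}w_i(z)\big(|F(\bc,z)|+\ell\,|\tau(z)|\big).
\]
With the abbreviations of \S\ref{subsec:drift}, Claim~\ref{claim:moments} implies
\[
    |(1+F)(t+\tau)^2-t^2|=O(|F|+\ell|\tau|)\qquad\text{and}\qquad|(1+F)^{1+a}-1|=O(|F|).
\]
Live weights are at most $1$, so the potential, energy, and moment at $u$ each change by $O(Y_i)$ in iteration~$i$.

\begin{claim}\label{claim:Y}
We have $\E_i[Y_i]=O(\delta\ell^3)$, and $Y_i=O(\ell^{16}\hw)$ for every outcome of $\bc$.
\end{claim}

\begin{proof}[Proof of the claim]
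The first bound follows from Claim~\ref{claim:moments}. For the second, note that $|\tau(z)|\le|J(z)|+\hw$. If $\bc=*$, then $|F(\bc,z)|\le2\delta\ell$ and $|J(z)|\le2\delta\ell^2$, which is enough because $\delta\le\hw$. If $\bc\ne*$, then the terms involving $F(\bc,z)$ contribute $O(\ell^{15}\hw)$ by~\ref{R3}. Every color has at most one neighbor in $L(u)$, so~\ref{R3} also gives
\[
    \sum_{z\in U_i\cap L(u)}w_i(z)|J(z)|\le\hw\sum_{y\in U_i}w_i(y)|F(\bc,y)|=O(\ell^{15}\hw).\qedhere
\]
\end{proof}

Let $\Lambda_i\coloneqq\prod_{j<i}(1+\lambda_j)$; these numbers are deterministic and at least $1$. Let $(\Phi_i)$ be one of the three sequences $P_i(u)$, $Q_i(u)$, and $M_i(u)/\Lambda_i$, and consider the martingale
\[
    Z_i\coloneqq\sum_{j<i}\big(\Phi_{j+1}-\E_j[\Phi_{j+1}]\big).
\]
By Claim~\ref{claim:Y}, its increments are $O(\ell^{16}\hw)$, and their conditional variances sum to $O(m\cdot\ell^{16}\hw\cdot\delta\ell^3)=O(\ell^{20}\hw)$. Theorem~\ref{thm:freedman} yields
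\[
    \pr\Big[\max_{i\le m}|Z_i|\ge\hw^{1/3}\Big]\le2\exp\big(-\Omega(\hw^{-1/3}\ell^{-20})\big)\le2\exp(-\hw^{-1/4})\le2\exp(-\log^2n).
\]
So with positive probability, all $3n$ of these martingales stay below $\hw^{1/3}$ in absolute value. We have $P_0(u)=1$, $Q_0(u)=0$, and $M_0(u)=q^{-a}$. On this event, Lemma~\ref{lem:drift} therefore gives, for all $u$ and $i$,
\[
    |P_i(u)-1|\le\hw^{1/3},\qquad Q_i(u)\le O\Big(\frac{\log\ell}{\ell}\Big)+\hw^{1/3},\qquad M_i(u)\le\Lambda_m\big(q^{-a}+\hw^{1/3}\big).
\]

The first two bounds are $o(1)$, as required. For the third, note that $\sum_i\delta D_i\le D_0/(1-\xi)$ and $\gamma D_0\le(\log d)/(1+10\xi)$. Since $\xi<1/10$, we obtain
\[
    \log\Lambda_m\le\sum_{i<m}\lambda_i\le\frac{(1+\xi)\,a\log d}{(1-\xi)(1+10\xi)}+O(\log\ell)\le(1-3\xi)\,a\log d.
\]
Moreover, $\hw^{1/3}\le d^{-a}\le q^{-a}$, because $a\le\xi/3$. Hence
\[
    \hw^{-a}M_i(u)\le2\,d^{a\xi}\,d^{(1-3\xi)a}\,q^{-a}=2\Big(\frac dq\Big)^ad^{-2a\xi}\le2\ell^ad^{-2a\xi}=o(1).
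\]
This proves Lemma~\ref{lem:conc}.\qed

\section{Concluding remarks}\label{sec:concluding}

We have shown that $\chiDP(G(n,p))$ has order $n/\log n$ for constant $p$, as Dvo\v{r}\'ak and Yepremyan conjectured. Our bounds do not determine the leading constant. The remaining factor of $2$ is the same one that separates greedy coloring of $G(n,p)$ from optimal coloring, and we do not expect a procedure like ours to remove it. In view of Theorem~\ref{thm:BK}, we ask the following.

\begin{question}
Fix $p\in(0,1)$. Is $\chiDP(G(n,p))=(1+o(1))\chi(G(n,p))$ with high probability?
\end{question}

Our argument applies to every $p$-balanced graph. However, Definition~\ref{def:balanced} involves nonlinear test functions, and we do not know how to derive it from a bound on eigenvalues. The simplest explicit case is therefore not covered by our proof.

\begin{question}
Does the Paley graph on $n$ vertices have DP-chromatic number $O(n/\log n)$?
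\end{question}

\end{document}
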